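\documentclass{amsart}
\usepackage{amssymb}

\title{Three mixed pentagons and the octagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Enriquez and Furusho
that at level $N=2$ the octagon equation is a consequence of the mixed pentagon
equation. Three copies of the mixed pentagon reduce the theorem to an elementary
cocycle equation for Lie polynomials. One argument covers Lie and group-like
series, does without the special action condition, and works at every level.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Drinfeld's associators \cite{Dr} are defined by one pentagon and two hexagon
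equations. Furusho \cite{F} discovered that the hexagons are redundant.
His proof was simplified by Bar-Natan and Dancso \cite{BD}, and a profinite
version has recently appeared in \cite{S}.

In the cyclotomic theory of Enriquez \cite{E}, which depends on a level $N$,
the corresponding equations are the mixed pentagon \eqref{pentagon} and the
octagon \eqref{octagon}. Enriquez and Furusho proved that for $N=2$ the first
implies the second. They did so for Lie series \cite[Theorem 3.1]{EF}, and for
group-like series which also satisfy the special action condition
\eqref{special} \cite[Theorem 3.4]{EF}. In the Lie case they add up 24 mixed
pentagons and remove the resulting hexagons by Furusho's theorem. They reach the
group-like case by successive approximation in the cyclotomic
Grothendieck--Teichm\"uller group. This requires the group law and a lifting
lemma, which they obtain from a theory of infinitesimal module categories.
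The only other route known to us passes through a much deeper theorem of
Hirose \cite{H}: for $N=2$ the mixed pentagon implies all motivic relations among
alternating multiple zeta values.

This paper contains:
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item a direct proof of the Enriquez--Furusho theorem;
\item answers, by the same method, to two questions left open in \cite{EF}.
\end{enumerate}

(A). With the notation of \S\ref{review}, we prove the following.

\begin{thm}[{\bf Theorem \ref{main}}]
Let $N\geqslant2$, and let $(g,h)$ be a solution of the mixed pentagon equation,
either in group-like series or in Lie series. If
$c_{B(0)}(h)=c_{AB(0)}(h)=0$ and $c_{B(a)}(h)=c_{B(-a)}(h)$ for all $a$,
then $h$ solves the octagon equation.
\end{thm}

The last hypothesis is empty for $N=2$. So this contains both theorems of
\cite{EF}, the second with one assumption fewer.

The octagon says that a certain series $R$ is invariant under a cyclic shift of
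its variables. Three mixed pentagons give a product formula for $R$. Comparing
this formula with its shift, we find a cocycle equation for the lowest term of
the error, and two substitutions and a comparison of coefficients solve it.
Furusho's theorem is not used, and neither is any Grothendieck--Teichm\"uller
group or any existence or lifting result for associators. The only structural
input is the standard freeness of a subalgebra of the braid Lie algebra, which
\cite{EF} uses as well.

Several ingredients have precedents. Step 1 of our proof is taken from
\cite[Proposition 2.9, Lemma 2.10]{EF}, in the form given in \cite[\S1]{Ma}.
Combining permuted pentagons into an identity in a free Lie subalgebra is the
method of \cite{F}, \cite{BD} and \cite{EF}. The closest model for our choice of
pentagons is the linear identity at the end of \cite[\S4]{BD}, credited there to
Garoufalidis. Our product formula is the analogue of the one for the $R$-matrix
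of a dynamical twist \cite{BBB}. The study of the lowest term of an error goes
back to \cite[\S5]{Dr} and \cite[\S4.5]{BN}. The vanishing of Lie $2$-cocycles in
degree at least $3$, reproved in Lemma \ref{cocycle lemma}, is classical
(see \cite[\S2]{AT}).

(B). Remarks 3.5 and 2.5 of \cite{EF} ask whether the mixed pentagon implies the
octagon equation of the cyclotomic associator torsor, and whether the special
action condition is redundant. Theorems \ref{torsor} and \ref{special theorem}
answer both questions positively for all $N\geqslant2$, the first under the
necessary conditions in degrees $1$ and $2$. For $N=2$ the answers can also be
extracted from \cite{H}. For $N\geqslant3$ they are new to our knowledge.

We fix notation in \S\ref{review}. The whole proof of (A) is in
\S\ref{main section}, and (B) is treated in \S\ref{further}.
Appendix \ref{appendix} proves the freeness statement, so that no proof here
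depends on a reference.

\section{The cyclotomic equations}\label{review}

We recall the definitions of \cite{E}, with the conventions of \cite{EF}.

Let $\mathbf k$ be a commutative $\mathbf Q$-algebra and let $N\geqslant2$.
The indices $a,b$ run over $\mathbf Z/N\mathbf Z$. For a family $X=(X_a)_a$ we put
$|X|=\sum_aX_a$. Families are added componentwise, and $xe_a$ is the family with
$x$ in place $a$ and $0$ elsewhere. Lie algebras and enveloping algebras are taken
over $\mathbf k$ and completed with respect to the degree. A {\it group-like}
series is the exponential of a Lie series, and $c_W(h)$ is the coefficient of the
word $W$ in $h$. Taking logarithms shows the following two facts.
\begin{itemize}
\item[(G1)] If two group-like series agree in degrees $<n$, the degree $n$ part of
their difference is a Lie polynomial.
\item[(G2)] Suppose that a variable is absent from the linear part of a group-like
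series. Then the value of the series does not change when the corresponding
argument is shifted by an element commuting with all the arguments.
\end{itemize}

The Lie algebra $\mathfrak t_{4,N}$ has generators $t^{1i}$ and
$t(a)^{ij}=t(-a)^{ji}$ of degree $1$, for distinct $i,j\in\{2,3,4\}$.
Write $T^{ij}=(t(a)^{ij})_a$ and $t^{ij}=|T^{ij}|$.
The relations are, for $\{i,j,k\}=\{2,3,4\}$,
\begin{gather*}
[t(a)^{ij},\,t(a+b)^{ik}+t(b)^{jk}]=0,\qquad [t^{1i},\,t(a)^{jk}]=0,\\
[t^{1i}+t^{1j}+t^{ij},\,t(a)^{ij}]=0,\qquad [t^{1i},\,t^{1j}+t^{ij}]=0.
\end{gather*}
They are invariant under the permutations of $\{2,3,4\}$, and they make
$Z=\sum_{1\leqslant i<j\leqslant4}t^{ij}$ central.

\begin{lem}[\cite{E}; see Appendix \ref{appendix}]\label{free}
The $2N+1$ elements $t^{12}$, $t(a)^{23}$, $t(a)^{24}$ freely generate a Lie
subalgebra of $\mathfrak t_{4,N}$.
\end{lem}

Throughout, $g=g(x,y)$ is a series in two free variables, and $h=h(A;B)$ is a
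series in the free variables $A$ and $B=(B(a))_a$. (The corresponding free Lie
algebras are called $\mathfrak t^0_3$ and $\mathfrak t^0_{3,N}$ in \cite{EF}.)
For $\{i,j,k\}=\{2,3,4\}$ put $g^{i,j,k}=g(t(0)^{ij},t(0)^{jk})$ and
\begin{align*}
h^{1,i,j}&=h(t^{1i};T^{ij}),&
h^{1i,j,k}&=h(t^{1j}+t^{ij};T^{jk}),\\
h^{1,i,jk}&=h(t^{1i};T^{ij}+T^{ik}),&
h^{1,ij,k}&=h(t^{1i}+t^{1j}+t^{ij};T^{ik}+T^{jk}).
\end{align*}
Let $\tau$ be the automorphism $A\mapsto A$, $B(a)\mapsto B(a+1)$, and put
$$C=-A-|B|,\qquad \bar h=h\bigl(C;(B(-a))_a\bigr).$$

\begin{defn}[\cite{E}]
For group-like $g$ and $h$, the {\it mixed pentagon equation} is
\begin{equation}\label{pentagon}
h^{1,2,34}h^{12,3,4}=g^{2,3,4}h^{1,23,4}h^{1,2,3},
\end{equation}
and the {\it octagon equation} is $\tau(h)^{-1}\tau(\bar h)\,\bar h^{-1}h=1$,
that is,
\begin{equation}\label{octagon}
\tau R=R,\qquad\text{where } R=\bar h^{-1}h.
\end{equation}
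For Lie series $\varphi(x,y)$ and $\psi(A;B)$, the two equations are
\begin{gather}
\psi^{1,2,34}+\psi^{12,3,4}=\varphi^{2,3,4}+\psi^{1,23,4}+\psi^{1,2,3},
\label{Lie pentagon}\\
\psi-\tau\psi+\tau\bar\psi-\bar\psi=0.\label{Lie octagon}
\end{gather}
\end{defn}

\section{From the mixed pentagon to the octagon}\label{main section}

\begin{thm}\label{main}
(1). Let $(g,h)$ be a group-like solution of \eqref{pentagon} such that
\begin{equation}\label{hypothesis}
c_{B(0)}(h)=c_{AB(0)}(h)=0\quad\text{and}\quad
c_{B(a)}(h)=c_{B(-a)}(h)\ \text{ for all }a.
\end{equation}
Then \eqref{octagon} holds.

(2). Let $(\varphi,\psi)$ be a solution of \eqref{Lie pentagon} in Lie series such
that $\psi$ satisfies \eqref{hypothesis}. Then \eqref{Lie octagon} holds.
\end{thm}

\begin{proof}
Part (2) is part (1) for the pair $(1+\varepsilon\varphi,1+\varepsilon\psi)$ over
$\mathbf k[\varepsilon]/(\varepsilon^2)$, so we prove (1).
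In $\mathfrak t_{4,N}$ we abbreviate $A=t^{12}$, $X=T^{23}$ and $Y=T^{24}$.
For any series $F(A;B)$ we then have
$$F^{1,2,3}=F(A;X),\qquad F^{13,2,4}=F(A+|X|;Y),\qquad F^{1,2,34}=F(A;X+Y).$$

{\it Step 1: low degrees.}
The coefficient of $t^{12}$ in \eqref{pentagon} gives $c_A(h)=2c_A(h)$, so
$c_A(h)=0$. Hence $h_0(x,y):=h(x;ye_0)$ has no linear part, and takes the value $1$
on commuting arguments. Send $t(0)^{23},t(0)^{34},t(0)^{24}$ to $x,y,-x-y$ and the
other generators of $\mathfrak t_{4,N}$ to $0$. This respects the relations and
turns \eqref{pentagon} into
$$h_0(0,-y)\,h_0(x,y)=g(x,y)\,h_0(x,-x)\,h_0(0,x).$$
Therefore
\begin{equation}\label{low}
g=h_0=1+c_{AB(0)}(h)[x,y]+(\text{terms of degree}\geqslant3).
\end{equation}

{\it Step 2: three pentagons.}
Permuting the indices in \eqref{pentagon}, we have
\begin{align*}
h^{1,2,34}h^{12,3,4}&=g^{2,3,4}h^{1,23,4}h^{1,2,3},\\
h^{1,3,24}h^{13,2,4}&=g^{3,2,4}h^{1,23,4}h^{1,3,2},\\
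h^{1,3,24}h^{13,4,2}&=g^{3,4,2}h^{1,34,2}h^{1,3,4}.
\end{align*}
By (G2), with the shifts $t^{12}+t^{13}+t^{23}$, $Z-t^{13}$ and $Z$ respectively,
$$h^{1,3,2}=\bar h^{1,2,3},\qquad h^{13,4,2}=\bar h^{13,2,4},\qquad
h^{1,34,2}=\bar h^{1,2,34}.$$
By (G2) with the shift $X_0+Y_0+t(0)^{34}$, the product
$(g^{3,4,2})^{-1}g^{3,2,4}(g^{2,3,4})^{-1}$ equals $H(X_0,Y_0)$, where
$$H(x,y)=g(-x-y,y)^{-1}\,g(x,y)\,g(x,-x-y)^{-1}.$$
The inverse of the third pentagon times the second is
$$R^{13,2,4}=(h^{1,3,4})^{-1}(\bar h^{1,2,34})^{-1}(g^{3,4,2})^{-1}
g^{3,2,4}\,h^{1,23,4}\,\bar h^{1,2,3}.$$
Multiply on the right by $R^{1,2,3}$ and use the first pentagon. The result is
\begin{equation}\label{product}
h^{1,3,4}\,R^{13,2,4}R^{1,2,3}\,(h^{12,3,4})^{-1}
=(\bar h^{1,2,34})^{-1}\,H(X_0,Y_0)\,h^{1,2,34}.
\end{equation}

{\it Step 3: the lowest term of the error.}
We show by induction on the degree that $R-\tau R$ and $H-1$ both vanish.
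By \eqref{hypothesis} and \eqref{low}, $H-1$ vanishes in degrees $\leqslant2$.
The linear part of $R$ is $\sum_a(c_{B(a)}(h)-c_{B(-a)}(h))B(a)=0$.

Let $n\geqslant2$, and suppose that $R-\tau R$ and $H-1$ vanish in degrees $<n$.
Their degree $n$ parts $\omega$ and $\eta$ are Lie polynomials by (G1).
Let $\rho$ be the automorphism of $\mathfrak t_{4,N}$ which sends $X_a,Y_a$ to
$X_{a+1},Y_{a+1}$ and fixes all $t^{1i}$ and $t(a)^{34}$.
It fixes $h^{1,3,4}$ and $h^{12,3,4}$, and it replaces $R$ by $\tau R$ in
$R^{1,2,3}$, $R^{13,2,4}$ and $R^{1,2,34}$.
Modulo degree $>n$, the right side of \eqref{product} is
$R^{1,2,34}+\eta(X_0,Y_0)$. So applying $1-\rho$ to \eqref{product} and taking the
degree $n$ part gives
$$\omega(A;X)+\omega(A+|X|;Y)=\omega(A;X+Y)+\eta(X_0,Y_0)-\eta(X_1,Y_1).$$
By Lemma \ref{free} this is an identity in free variables. Lemma
\ref{cocycle lemma} below applies with $\eta_0=\eta$, $\eta_1=-\eta$ and the other
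$\eta_a$ zero. If $n\geqslant3$, its first part gives $\eta=0$, which for $n=2$ we
know already. Its second part then gives $\omega=0$.
\end{proof}

\begin{lem}\label{cocycle lemma}
Let $\omega(A;B)$ and $\eta_a(x,y)$ be homogeneous Lie polynomials of degree
$n\geqslant2$ such that, in free variables $A,X_a,Y_a$,
\begin{equation}\label{cocycle}
\omega(A;X)+\omega(A+|X|;Y)=\omega(A;X+Y)+\sum_a\eta_a(X_a,Y_a).
\end{equation}

(1). If $n\geqslant3$, then every $\eta_a$ is zero.

(2). If every $\eta_a$ is zero, then $\omega=0$.
\end{lem}

\begin{proof}
A Lie polynomial of degree $n\geqslant2$ vanishes when all its arguments are
multiples of one element. So the substitution $(A,X,Y)=(0,xe_a,ye_a)$ gives
\begin{equation}\label{restriction}
\omega(x;ye_a)=\eta_a(x,y).
\end{equation}

(1). Put $f=\eta_a$. By \eqref{restriction}, the substitution
$(A,X,Y)=(x,ye_a,ze_a)$ gives
$$f(x,y)+f(x+y,z)=f(x,y+z)+f(y,z).$$
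For $I\subset\{1,\dots,n\}$, let $f_I$ be the coefficient in $f$ of the word with
$x$ at the places in $I$ and $y$ elsewhere.
Let $\emptyset\neq I\subsetneq J\subsetneq\{1,\dots,n\}$. The word with $x$ on $I$,
$y$ on $J\setminus I$ and $z$ elsewhere has coefficient $f_J$ on the left and $f_I$
on the right. Hence $f_I=f_J$. Since $n\geqslant3$, any two singletons lie in a
common proper subset, so $f_I$ has the same value $c$ for all nonempty proper $I$.
Now $f(x,0)=f(0,x)=f(x,x)=0$ gives $f_{\{1,\dots,n\}}=f_\emptyset=0$ and
$(2^n-2)c=0$. Thus $f=0$.

(2). By \eqref{restriction}, equation \eqref{cocycle} with $Y=ye_a$ reads
$\omega(A;X)=\omega(A;X+ye_a)$. So $\omega(A;X)$ does not depend on any $X_a$, and
$\omega(A;X)=\omega(A;0)=0$.
\end{proof}

\begin{rem}
Think of the indices $2,3,4$ as points of $\mathbf C^\times$, and of $R$ as
carrying the point $2$ along a ray from $0$ to $\infty$. Formula \eqref{product}
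compares passing $3$ and $4$ one at a time with passing them together. The
automorphism $\rho$ turns the ray through the angle $2\pi/N$. The equality $H=1$,
which the induction also proves, is a form of the hexagon equation for $g$.
\end{rem}

\begin{rem}\label{linear}
Given $c_A(h)=0$, the last condition in \eqref{hypothesis} is the degree $1$ part of
the octagon. It cannot be dropped for $N\geqslant3$, since
$(\varphi,\psi)=(0,B(1))$ solves \eqref{Lie pentagon}.
\end{rem}

\begin{rem}
The other implication proved in \cite{EF}, a distribution relation, needs only
Step 1. We recall their argument. Without assuming \eqref{hypothesis}, the
substitution in Step 1 gives $h(x;ye_0)=e^{\beta y}g$ with $\beta=c_{B(0)}(h)$.
Sending instead $t(a)^{23},t(a)^{34},t(a)^{24}$ to $x,y,-x-y$ for every $a$ gives
$h(Nx;y,\dots,y)=e^{\gamma y}g$ with $\gamma=\sum_ac_{B(a)}(h)$. Hence
$h(Nx;y,\dots,y)=e^{(\gamma-\beta)y}h(x;ye_0)$.
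\end{rem}

\section{The torsor octagon and the special action condition}\label{further}

Here we draw two more consequences from Lemma \ref{cocycle lemma}.
Let $(g,h)$ be a group-like solution of \eqref{pentagon} with $c_{B(0)}(h)=0$;
Steps 1 and 2 used nothing else. We keep their notation. For series $F,G$ in
$A,B$ and a series $K(x,y)$, put
$$F*G=h^{1,3,4}F^{13,2,4}G^{1,2,3}(h^{12,3,4})^{-1},\qquad
\langle K\rangle=(\bar h^{1,2,34})^{-1}K(X_0,Y_0)\,h^{1,2,34}.$$
We have $\rho(F*G)=\tau F*\tau G$, and
\begin{equation}\label{rules}
\begin{gathered}
(CF)*G=C^{1,2,34}(F*G),\qquad F*(GA)=(F*G)A,\\
(FA)*G=-F*(CG).
\end{gathered}
\end{equation}
Indeed, $C^{13,2,4}=C^{1,2,34}=t^{13}+t^{14}+t^{34}-Z$ commutes with $h^{1,3,4}$,
the element $t^{12}$ commutes with $h^{12,3,4}$, and $A^{13,2,4}=-C^{1,2,3}$.

For a scalar or an indeterminate $\lambda$, put
\begin{gather*}
R_\lambda=\bar h^{-1}e^{\lambda B(0)/2}h,\\
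H_\lambda=g(-x-y,y)^{-1}e^{\lambda y/2}g(x,y)\,e^{\lambda x/2}g(x,-x-y)^{-1}.
\end{gather*}
Since $Y_0$ commutes with $h^{1,3,24}$, the last two pentagons of Step 2 give
$$R_\lambda^{13,2,4}=(h^{1,3,4})^{-1}(\bar h^{1,2,34})^{-1}(g^{3,4,2})^{-1}
e^{\lambda Y_0/2}g^{3,2,4}\,h^{1,23,4}\,\bar h^{1,2,3}.$$
Since $X_0$ commutes with $h^{1,23,4}$, the first pentagon then gives
\begin{equation}\label{product lambda}
R_\lambda*R_\lambda=\langle H_\lambda\rangle.
\end{equation}

\begin{thm}\label{torsor}
Let $\mu\in\mathbf k$, and let $(g,h)$ be a group-like solution of \eqref{pentagon}
with $c_{B(0)}(h)=0$, $c_{AB(0)}(h)=\mu^2/24$ and
$$c_{B(a)}(h)-c_{B(-a)}(h)=\mu\Bigl(\frac aN-\frac12\Bigr)\qquad(0<a<N).$$
Then
$$\tau(h)^{-1}e^{\mu B(1)/2}\,\tau(\bar h)\,e^{\mu C/N}\,\bar h^{-1}
e^{\mu B(0)/2}\,h\,e^{\mu A/N}=1.$$
\end{thm}

For $\mu=1$ this is the octagon equation of the torsor
$\mathrm{Pseudo}_{(\bar1,1)}(N,\mathbf k)$ in \cite[Definition 2.4]{EF}.
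The last hypothesis is again empty for $N=2$.

\begin{proof}
Put $S_+=e^{\mu C/N}R_\mu e^{\mu A/N}$ and $S_-=\tau R_{-\mu}$. The assertion is
$S_+=S_-$. We show by induction that the three differences $S_+-S_-$ and
$H_{\pm\mu}-e^{\pm\mu(x+y)/2}$ vanish. The first vanishes in degrees $\leqslant1$ by
the last hypothesis. The other two vanish in degrees $\leqslant2$, because by
\eqref{low} they begin with $(3c_{AB(0)}(h)-\mu^2/8)[x,y]=0$.

Suppose that all three vanish in degrees $<n$, where $n\geqslant2$. Let $\omega$
and $\eta_\pm$ be their degree $n$ parts, which are Lie polynomials by (G1).
By \eqref{rules} and \eqref{product lambda}, modulo degree $>n$,
\begin{align*}
S_+*S_+&=e^{\mu C^{1,2,34}/N}\langle H_\mu\rangle e^{\mu A/N}
\equiv S_+^{1,2,34}+\eta_+(X_0,Y_0),\\
S_-*S_-&=\rho\langle H_{-\mu}\rangle\equiv S_-^{1,2,34}+\eta_-(X_1,Y_1).
\end{align*}
Subtracting gives \eqref{cocycle} with $\eta_0=\eta_+$, $\eta_1=-\eta_-$ and the other
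$\eta_a$ zero. As in Step 3, Lemma \ref{cocycle lemma} yields $\eta_\pm=0$ and
$\omega=0$.
\end{proof}

\begin{thm}\label{special theorem}
Under the hypotheses of Theorem \ref{main} (1), the special action condition
holds:
\begin{equation}\label{special}
A+\sum_a\tau^a\bigl(h^{-1}B(0)h\bigr)+R^{-1}CR=0.
\end{equation}
\end{thm}

\begin{proof}
We differentiate at $\lambda=0$, as is done for the hexagon in \cite[\S4]{BN}.
By Step 3, $\tau R=R$ and $H=1$, so $R*R=R^{1,2,34}$. As $H_\lambda$ is group-like,
we can write $H_\lambda\equiv1+\frac\lambda2(x+y+K)$ modulo $\lambda^2$ with a Lie
series $K$. By \eqref{low}, $K$ vanishes in degrees $\leqslant2$.
With $R'=\bar h^{-1}B(0)h$, the coefficient of $\lambda$ in \eqref{product lambda}
gives
$$R'*R+R*R'=(R')^{1,2,34}+\langle K\rangle.$$
Put $\Sigma=RA+\sum_a\tau^aR'+CR$. Summing the images of the last identity under
the $\rho^a$ and using \eqref{rules}, we get
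$$\Sigma*R+R*\Sigma=\Sigma^{1,2,34}+\sum_a\rho^a\langle K\rangle.$$
Now $R^{-1}\Sigma$ is the left side of \eqref{special}, a Lie series with linear part
$A+|B|+C=0$. If $\Sigma$ and $K$ vanish in degrees $<n$, where $n\geqslant2$, then
their degree $n$ parts $\omega$ and $\eta$ are Lie polynomials satisfying
\eqref{cocycle} with $\eta_a=\eta$ for all $a$. They vanish as in Step 3.
By induction $\Sigma=0$.
\end{proof}

\begin{rem}
Besides \eqref{special}, the conditions defining
$\mathrm{GRTM}_{(\bar1,1)}(N,\mathbf k)$ in \cite{EF} are \eqref{pentagon},
\eqref{octagon}, $c_{B(0)}(h)=0$ and $g\in\mathrm{GRT}_1(\mathbf k)$.
Elements of $\mathrm{GRT}_1(\mathbf k)$ have no quadratic term, so these conditions
imply \eqref{hypothesis} by \eqref{low} and Remark \ref{linear}. Hence
\eqref{special} may be omitted from the definition. Working over
$\mathbf k[\varepsilon]/(\varepsilon^2)$ gives the same conclusion for the special
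derivation condition in the Lie algebra.
\end{rem}

\appendix
\section{The free subalgebra}\label{appendix}

We include the usual semidirect product argument.

\begin{proof}[Proof of Lemma \ref{free}]
Let $\mathfrak f$ be the free Lie algebra on symbols $A,X_a,Y_a$, and let $s$ be the
sum of these generators. For a set $I$ of generators, let $D_I$ be the derivation
which sends $u\in I$ to $[u,\sum_{v\in I}v]$ and kills the other generators.
It kills $s$. Consider the assignment
$$t^{13}\mapsto D_{\{A,X_0,\dots,X_{N-1}\}},\qquad
t^{14}\mapsto D_{\{A,Y_0,\dots,Y_{N-1}\}},\qquad
t(b)^{34}\mapsto\sum_aD_{\{X_a,Y_{a+b}\}}.$$
Any two distinct generators lie together in exactly one of the sets that occur.
So the sum of these $N+2$ derivations is $u\mapsto[u,s]$, which commutes with each
of them. We obtain an action on $\mathfrak f$ of the Lie algebra $\mathfrak b$
generated by $t^{13},t^{14},t(b)^{34}$, subject only to their sum being central.

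Write $A,X_a,Y_a$ also for $t^{12},t(a)^{23},t(a)^{24}$. The relations of
$\mathfrak t_{4,N}$ say that in each of the sets
$$\{t^{1i},t^{1j},t(0)^{ij},\dots,t(N-1)^{ij}\},\qquad
\{X_a,Y_{a+b},t(b)^{34}\},\qquad\{t^{1i},t(a)^{jk}\},$$
every member commutes with the sum of the members. By construction this is true in
$\mathfrak f\rtimes\mathfrak b$. So there is a morphism
$\mathfrak t_{4,N}\to\mathfrak f\rtimes\mathfrak b$ whose composite with the natural
map $\mathfrak f\to\mathfrak t_{4,N}$ is the inclusion of $\mathfrak f$.
Hence that natural map is injective.
\end{proof}

\end{document}
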